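\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The dipole expansion of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $p>n\geq 3$. We prove that every bounded $p$-harmonic function in an exterior domain of $\R^n$ has an expansion
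$$
u(x)=u_\infty+U_a(x)+o(|x|^{-\beta}),\qquad |x|\to\infty,
$$
where $U_a$ is the $p$-harmonic dipole with moment $a\in\R^n$ and $-\beta$ is its degree of homogeneity. No symmetry or sign condition is assumed. We also classify the isolated singularities of order at most $\beta$: each is a dipole up to a bounded error.
\end{abstract}

\noindent Keywords: The $p$-Laplace equation, Morrey's inequality, Decay at infinity, Isolated singularities

\noindent\textit{2020 Mathematics Subject Classification: 35J92, 35B40, 35B50, 35B53}

\section{Introduction}
For $p>n$, the extremals of Morrey's inequality
$$
\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{1-\frac np}}\leq C(p,n)\|\nabla u\|_{L^p(\R^n)}
$$
are bounded and solve $\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0$ away from two points \cite{HS}. This led Hynd and Seuffert \cite{HS2} to study arbitrary bounded $p$-harmonic functions in exterior domains. They proved that such a function tends to a limit $u_\infty$ at some power rate, which comes from Harnack's inequality. For extremals, Hynd, Larson and Lindgren \cite{HLL} obtained every rate below an explicit number $\beta_p>1/3$. Their argument uses that an extremal is odd across a hyperplane and has a sign on each side, so that it can be compared with a barrier in a half-space. For a general solution the set $\{u=u_\infty\}$ is unknown, and this comparison is not available.

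In this paper we find the optimal rate and the leading term for all solutions. There is a unique $\beta=\beta(n,p)>0$ for which a half-space carries a positive $p$-harmonic function that is homogeneous of degree $-\beta$ and vanishes on the boundary away from the origin \cite{PV,LMTW}. Odd reflection, rotation and multiplication by constants give the \emph{dipoles}
\begin{equation}\label{eq:dipole}
U_a(x)=|a|\,|x|^{-\beta}\varphi\Bigl(\arcsin\frac{a\cdot x}{|a||x|}\Bigr),\qquad a\in\R^n,\qquad U_0=0,
\end{equation}
which are $p$-harmonic in $\R^n\setminus\{0\}$. We normalize the odd function $\varphi$ by $\varphi'(0)=\beta$.

\begin{Theorem}\label{teo:1}
Suppose $p>n\geq3$ and that $u$ is bounded and $p$-harmonic in $\R^n\setminus\overline B_1$. Then
\begin{equation}\label{eq:decay}
|u(x)-u_\infty|\leq C(n,p)\,(\osc u)\,|x|^{-\beta},\qquad |x|>1,
\end{equation}
and there is a unique $a\in\R^n$ such that
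\begin{equation}\label{eq:expansion}
u(x)=u_\infty+U_a(x)+o(|x|^{-\beta})\quad\text{as }|x|\to\infty.
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:1}
In Theorem \ref{teo:1} we also have $|\nabla u(x)|\leq C(n,p)(\osc u)|x|^{-\beta-1}$ for $|x|\geq2$, and $\nabla u=\nabla U_a+o(|x|^{-\beta-1})$ as $|x|\to\infty$.
\end{Corollary}

The dipoles are also the weakest unbounded singularities, and the only ones of their order.

\begin{Theorem}\label{teo:2}
Suppose $p>n\geq 3$, that $u$ is $p$-harmonic in $B_1\setminus\{0\}$ and that
$$
L:=\liminf_{r\to0}\,r^\beta\osc_{\partial B_r}u<\infty.
$$
Then $u-U_a$ is bounded near the origin for some $a\in\R^n$. In particular, $u$ is bounded near the origin if $L=0$. If in addition $u$ is $p$-harmonic in $\R^n\setminus\{0\}$ and bounded near infinity, then $u-U_a$ is constant.
\end{Theorem}

\begin{Remark}\rm
\begin{enumerate}
\item The dipoles show that the exponent in \eqref{eq:decay} and the condition $L=0$ are optimal. It is known that $\frac{n-1}{p-1}\leq\beta\leq\frac{p+n-3}{2p-3}$ \cite{LMTW}. Applying \cite[Proposition 5.1]{HLL} to a dipole gives $\beta\geq\beta_p$.
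\item Theorem \ref{teo:1} applies to Morrey extremals. It also applies to the minimizers of $\|\nabla u\|_{L^p(\R^n)}$ with prescribed values at any finite set of points \cite[Section 5]{HS2}, which in general have no symmetry.
\end{enumerate}
\end{Remark}

The proofs rest on a barrier for the difference $u(x)-u(y)$. With $\angle(x,y)\in[0,\pi]$ the angle between $x$ and $y$, it is
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\Bigl(\bigl(|x|^{-\beta}-|y|^{-\beta}\bigr)^2+4|x|^{-\beta}|y|^{-\beta}\varphi\bigl(\tfrac12\angle(x,y)\bigr)^2\Bigr)^{1/2}.
\end{equation}
We show that $|u(x)-u(y)|/\Phi(x,y)$ obeys a maximum principle, with the dipoles as the equality cases.

\subsection{Known results}
The existence of $u_\infty$ goes back to Serrin \cite{Ser}; see also \cite{FP,HS2}. Bounded isolated singularities were classified by Kichenassamy and V\'eron \cite{KV}. In the plane the dipole is explicit \cite{Aro}, and sign-changing singularities have been classified by means of the hodograph transform \cite{Man,Jan}. That method is two-dimensional, and we consider only $n\geq3$. For positive solutions in a half-space, see \cite{BGV,LMTW,PV}.

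Maximum principles for functions of two points are a classical tool; see Ishii and Lions \cite{IL}, and Andrews and Clutterbuck \cite{AC} for their use in sharp decay estimates. They are the analytic counterpart of coupling by reflection \cite{LR}. What is new here is the barrier \eqref{eq:Phi} and the couplings, with unequal speeds, that go with it.

\subsection{Plan of the paper}
Section \ref{sec:prel} collects the facts that we quote. Section \ref{sec:dipole} contains estimates for the profile $\varphi$. In Section \ref{sec:barrier} we show that $\Phi$ is a barrier. In Section \ref{sec:max} we deduce the maximum principle and identify its equality cases. The main results are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}
From now on $p>n\geq3$. We use Harnack's inequality, the interior $C^{1,\alpha}$ estimates, and the analyticity of $p$-harmonic functions away from their critical points \cite{Lew77,Lew83}.

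\begin{prop}\label{prop:comp}
Let $u,v$ be bounded and $p$-harmonic in $\R^n\setminus\overline B_1$, and let $R>1$. Then $u$ has a limit $u_\infty$ at infinity, and takes this value on $\partial B_R$. If $G\subset\R^n\setminus\overline B_R$ is open and $u\leq v$ on $\partial G$, then $u\leq v$ in $G$.
\end{prop}

See Proposition 2.1, Lemma 4.1 and Corollary 4.2 in \cite{HS2}. The comparison is stated there for $G=\R^n\setminus\overline B_R$, and the proof is the same in general. One tests with $(u-v-\e)^+$ in $G\cap B_r$, and the boundary term is $O(r^{n-p})$.

Put $\rho=e^t=|x|^{-\beta}$. We identify $\R^n\setminus\{0\}$ with the Riemannian product $M$ of the $t$-axis and the sphere of radius $\beta$. The $p$-energy is a constant multiple of $\int_M|\nabla u|^pe^{(p-n)t/\beta}$. Hence, on $M$, the equation reads
\begin{equation}\label{eq:cyl}
\Delta u+(p-2)D^2u(\xi,\xi)+\frac{p-n}{\beta}\,u_t=0,\qquad \xi=\frac{\nabla u}{|\nabla u|}.
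\end{equation}
At critical points \eqref{eq:cyl} holds in the viscosity sense, with $\xi$ some unit vector \cite{JLM,KMP}. In Sections \ref{sec:barrier} and \ref{sec:max}, gradients and Hessians are those of $M$.

\section{The profile of the dipole}\label{sec:dipole}
By \cite[Theorem 1.2 and Section 4]{LMTW}, $\varphi=\varphi(\psi)$ is positive on $(0,\pi/2]$, and $f=\varphi'/(\beta\varphi)$ decreases strictly from $\infty$ to $0$ there. A nonzero dipole has no critical points. Thus $\varphi$ is analytic, odd about $0$ and even about $\pi/2$. Define $X,T,A$ and $\kappa$ by
$$
\varphi''=-\beta^2(1+X)\varphi,\qquad T=\frac{\varphi'\tan\psi}{\beta^2\varphi},\qquad A=\frac{f^2}{1+f^2},\qquad \kappa=p-2+\frac{p-n}\beta .
$$
Then \eqref{eq:cyl} for the function $e^t\varphi$ becomes
\begin{equation}\label{eq:ode}
X+(p-2)XA+(n-2)T=\kappa .
\end{equation}
At $\psi=0$ we have $A=1$ and $T=\beta^{-2}$. At $\psi=\pi/2$ we have $A=0$ and $T=1+X$, so that
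\begin{equation}\label{eq:pole}
X(\pi/2)=\frac{\kappa-n+2}{n-1}=\frac{(p-n)(1+1/\beta)}{n-1}.
\end{equation}

\begin{Lemma}\label{lem:X}
We have $\beta<1$ and $\beta^2T\geq1$. Moreover, $X$ is positive and nondecreasing on $[0,\pi/2]$.
\end{Lemma}
\begin{proof}
Let $\tau=\beta^2T$, $D=1+(p-2)A$, $N=\beta^2\kappa-n+2$ and $g=1-\beta^2-N/D$. By \eqref{eq:ode},
$$
\bigl(I(\tau-1)\bigr)'=Ig\tan\psi,\qquad I=\varphi\exp\Bigl(-\int_0^\psi\Bigl(1+\frac{n-2}D\Bigr)\tan\Bigr).
$$
Since $I$ vanishes at both endpoints, $Ig\tan\psi$ has integral zero. If $N\leq0$, then $\beta<1$ and $g>0$, which is impossible. Hence $N>0$, and $g$ decreases strictly and changes sign. It follows that $\tau\geq1$. As $\beta^2X(0)=N/(p-1)$ and $g(0)>0$, we get $0<X(0)<\beta^{-2}-1$, so $\beta<1$. Also $X(0)\leq\kappa/(p-1)\leq1+1/\beta$. Using the first bound if $\beta\geq1/2$ and the second otherwise, we obtain
\begin{equation}\label{eq:X0}
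3X(0)\leq 2\beta^{-2}+2 .
\end{equation}

Suppose that $X$ is not nondecreasing. Then $X'(\psi_1)<0$ at an interior point where $x:=X(\psi_1)$ is positive and different from $X(0)$. We use the decreasing variable $y=1+f^2$, write $y_1=y(\psi_1)$, and put
$$
H(y)=P+\frac Qy,\qquad P=\frac{\kappa-(p-1)x}{n-2},\qquad Q=\frac{(p-2)x}{n-2}.
$$
Then $(X-x)D=(n-2)(H(y)-T)$. Differentiate, using $f'=-\beta(X+y)$ and $\beta T=f\tan\psi$. At every interior point where $X=x$, we find that $-X'$ has the sign of
\begin{align*}
\Psi(y)&=H^2-(x+y)H+\beta^{-2}(y-1)-2Q(y-1)(x+y)y^{-2}\\
&=(\beta^{-2}-P)y+\text{const}+Q(2P+2-3x)y^{-1}+Q(Q+2x)y^{-2}.
\end{align*}
In particular, $\Psi(y_1)>0$.

We claim that $\Psi>0$ on $(0,y_1]$. If $x<X(0)$, then $P>\beta^{-2}$. By \eqref{eq:X0} and Descartes' rule of signs, the cubic $y^2\Psi$ has exactly one positive root, and the claim follows. If $x>X(0)$, then $P<\beta^{-2}$, so the cubic has a negative root. In addition, $X=x$ and $X'\geq0$ at some point before $\psi_1$. Hence the other two roots exceed $y_1$, and the claim follows again.

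Now $\Psi(1)=H(1)(H(1)-1-x)$ and $H(1)\geq H(y_1)=T(\psi_1)>0$. Thus $H(1)>1+x$, which means that $x<X(\pi/2)$. Therefore $X=x$ and $X'\geq0$ at some point after $\psi_1$. This contradicts the claim.
\end{proof}

The function $\nu=\varphi^2+(\varphi'/\beta)^2$ satisfies $\nu(0)=1$ and $\nu'=-X(\varphi^2)'$. By the lemma, $0<1-\nu\leq X\varphi^2$ on $(0,\pi/2]$. In particular $\varphi<1$, and we may define
$$
\alpha=\arcsin\varphi,\qquad c=\tan\alpha,\qquad q=\frac{\alpha'}{\beta},\qquad j=1-q^2,\qquad k=\frac{\kappa-X}{p-2}.
$$
Then $1-\nu=j\cos^2\alpha$, and on $(0,\pi/2]$
\begin{equation}\label{eq:q}
0\leq q<1,\qquad j\leq Xc^2,\qquad q'=-\beta c\,(j+X),\qquad A=\frac{q^2}{q^2+c^2}.
\end{equation}
Note that $q$ vanishes only at $\pi/2$.

\begin{Lemma}\label{lem:k}
We have $k\geq1$ and $j\leq\frac{27}8kc^2$.
\end{Lemma}
\begin{proof}
Since $n\geq3$, \eqref{eq:pole} and Lemma \ref{lem:X} give $X\leq(p-n)/\beta$ and $X\leq\kappa/2$. The first bound means that $k\geq1$. Fix $\psi$ and let $K=2k(\psi)\geq2$. The second bound and \eqref{eq:ode} give $XA\leq\kappa/(p-2)\leq K$ on the whole interval. In terms of $s=1-A=\varphi^2/\nu$,
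$$
-\frac{d\log\nu}{ds}=\frac X{1+Xs}\leq\frac K{1+(K-1)s}.
$$
Hence $1/\nu\leq(1+(K-1)s)^{K/(K-1)}$, and the right-hand side is convex in $s$. Let $z=K^{-1/2}$. Using $\log K\leq(K-1)z$, we obtain
$$
\frac j{c^2}=\frac{1/\nu-1}s\leq K^{\frac K{K-1}}-1\leq K(e^z-z^2)\leq K\bigl(e^{1/\sqrt2}-\tfrac12\bigr)\leq\tfrac{27}{16}K.\qedhere
$$
\end{proof}

\section{A barrier for pairs of points}\label{sec:barrier}
Let $z=(z_+,z_-)$ be a pair of distinct points of $M$, labelled so that $t_+\geq t_-$. Let $2\psi$ be the angle between them. The function $\Phi$ is smooth near $z$. Let $\xi_\pm$ be the direction of its gradient $\nabla_\pm\Phi$ with respect to $z_\pm$. If this gradient vanishes, $\xi_\pm$ may be any prescribed unit vector.

A \emph{coupling} at $z$, with \emph{speeds} $m_\pm\geq0$, is a finite family of tangent vectors $V=(V_+,V_-)$ such that
$$
\sum_VV_\pm\otimes V_\pm=m_\pm^2\bigl(I+(p-2)\xi_\pm\otimes\xi_\pm\bigr).
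$$
It defines the operator
$$
\cL F=\sum_VD^2F(V,V)+\frac{p-n}\beta\sum_\pm m_\pm^2\,\partial_{t_\pm}F .
$$
When $\psi>0$, we identify the two tangent spaces by the reflection of the sphere that exchanges the two directions.

\begin{prop}\label{prop:barrier}
At every $z$ there is a coupling with $m_+\leq m_-=1$ such that $\cL\Phi\leq0$, with strict inequality if $t_+>t_-$. Moreover:
\begin{enumerate}
\item[(a)] If $t_+=t_-$, then $V_+=V_-$ for all $V$. As $z$ tends to such a pair, $\sum_V|V_+-V_-|^2\to0$.
\item[(b)] If $\psi$ is small, then $\sum_V(d\Phi(V))^2\geq\rho_-^2/2$.
\end{enumerate}
\end{prop}

The rest of this section contains the proof. Couplings can be rescaled, so we ignore the normalization $m_-=1$. For a pair of numbers $w_\pm$ we write $\bar w=(w_++w_-)/2$ and $\hat w=(w_+-w_-)/2$.

\subsection{The derivatives of $\Phi$}
Let $\psi>0$. Then $\Phi$ is the third side of a plane triangle in which sides of lengths $\rho_\pm$ enclose the angle $2\alpha(\psi)$. By homogeneity we may assume that the altitude onto the third side has length $1$. It makes signed angles $\alpha_\pm=\alpha\pm\gamma$ with the other two sides, where $0\leq\gamma<\pi/2-\alpha$. Here $\gamma=0$ exactly when $t_+=t_-$. Put
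$$
c_\pm=\tan\alpha_\pm,\qquad \ell=c_++c_-=\Phi,\qquad \chi=\frac{2c}\ell=1-\frac{\sin^2\gamma}{\cos^2\alpha}\in(0,1].
$$

We write $(b_\pm,a_\pm)$ for the vector at $z_\pm$ with component $b_\pm$ along $\partial_t$ and component $a_\pm$ along the great circle through the two directions, oriented away from the other point. We call such vectors \emph{planar}. Then $\nabla_\pm\Phi=(c_\pm,q)$, and for planar $V$
\begin{equation}\label{eq:hess}
\begin{split}
D^2\Phi(V,V)={}&\frac1\ell\bigl((qa_+c_+-b_+)-(qa_-c_--b_-)\bigr)^2\\
&+\sum_\pm\bigl(c_\pm(b_\pm^2-q^2a_\pm^2)+2qa_\pm b_\pm\bigr)-2c(j+X)\bar a^2 .
\end{split}
\end{equation}
Indeed, if $q$ is frozen, the endpoints of the third side move along logarithmic spirals. With $w=b_\pm+iqa_\pm$, their velocities normal to that side are $\operatorname{Im}(w(c_\pm-i))$, and their outward accelerations along it are $\operatorname{Re}(w^2(c_\pm-i))$. This gives the first two terms. The last one comes from the formula for $q'$ in \eqref{eq:q}.

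In this subsection and the next two, we assume from now on that $0<\psi<\pi/2$. Our couplings consist of the following vectors:
\begin{itemize}
\item one planar vector $\sqrt{p-2}\,V$, where $V_\pm=(b_\pm,a_\pm)$ has length $m_\pm$ and is a positive or negative multiple of $(c_\pm,q)$;
\item a family $\cW$ of planar vectors with $\sum_{W\in\cW} W_\pm\otimes W_\pm=m_\pm^2I_2$;
\item the $n-2$ vectors $(m_+e,m_-e)$, where $e$ runs through an orthonormal basis of the directions normal to the great circle.
\end{itemize}
Along each of the last vectors, the spherical distance $2\beta\psi$ has first derivative $0$ and second derivative $\frac2\beta(\hat m^2\cot\psi-\bar m^2\tan\psi)$. Its contribution to $\cL\Phi$ is therefore
$$
\frac{2q^2\hat m^2}{\beta^2Tc}-2cT\bar m^2\leq T\Bigl(\frac{2q^2\hat m^2}c-2c\bar m^2\Bigr),
$$
by Lemma \ref{lem:X}. The inequality is strict if $m_+\neq m_-$. Define
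$$
\cD=\sum_\pm c_\pm m_\pm^2,\qquad \cQ(w)=\sum_\pm c_\pm w_\pm^2-2c\bar w^2,\qquad \cB=\sum_{W\in\cW}D^2\Phi(W,W)+X\cD,
$$
$$
\cP=\frac{4j^2\hat b^2}\ell+j\cQ(a),\qquad \cX=\cD-\frac{2c\bar a^2}A,\qquad \cT=\cD-2c\bar m^2+\frac{2q^2\hat m^2}c .
$$
Since $a_\pm c_\pm=qb_\pm$, \eqref{eq:hess} gives $D^2\Phi(V,V)=\cD+\cP-2cX\bar a^2$. Together with the first order part of $\cL$, this produces the term $\kappa\cD$. We split that term according to \eqref{eq:ode} and obtain
\begin{equation}\label{eq:split}
\cL\Phi\leq(p-2)(\cP+XA\cX)+(n-2)T\cT+\cB,\qquad\text{strictly if }m_+\neq m_- .
\end{equation}

Call the speeds \emph{admissible} if $\cT\leq0$, and $\cB\leq0$ for some choice of $\cW$. Recall that $X\geq j/c^2$ and $k=XA+\frac{n-2}{p-2}T$. For admissible speeds, the right-hand side of \eqref{eq:split} is therefore nonpositive under either of the conditions
\begin{align}
&\cX\leq0\quad\text{and}\quad\cP+jA\cX/c^2\leq0,\label{eq:I}\\
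&\cP+k\max(\cX,\cT)\leq0.\label{eq:II}
\end{align}

We record two identities. Put $w^*_\pm=w_\pm/\cos\alpha_\pm$. Comparing coefficients, with the help of $(1-c_+c_-)/\ell=\cot2\alpha$, gives $\cQ(w)=\frac2c(\chi\widehat{w^*}{}^2-\hat w^2)$. Hence
\begin{equation}\label{eq:PT}
\tfrac c2\,\cT=\chi\widehat{m^*}{}^2-j\hat m^2,\qquad \tfrac c2\,\cP=\chi\bigl(j^2\hat b^2+j\widehat{a^*}{}^2\bigr)-j\hat a^2 .
\end{equation}
Next, let $E$ be the sum over $\cW$ of the squares in the first term of \eqref{eq:hess}. Then
\begin{equation}\label{eq:B}
\cB=E/\ell-(j+X)G,\qquad G=2c\sum_{W\in\cW}\bar a(W)^2-\cD .
\end{equation}

\subsection{Admissible speeds}
Write $\xi_\pm=(\sin\zeta_\pm,\cos\zeta_\pm)$, so that $c_\pm=q\tan\zeta_\pm$. Put
$$
\lambda=\cos2\bar\zeta,\qquad\mu=\cos2\hat\zeta,\qquad\theta=\frac qc\tan\bar\zeta>0,\qquad h=\frac j{1+\theta c^2}.
$$
Then $\lambda+\mu=2\cos\zeta_+\cos\zeta_->0$, and
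$$
\ell=\frac{2q\sin2\bar\zeta}{\lambda+\mu}=\frac{2\theta c(1+\lambda)}{\lambda+\mu},\qquad c_+c_-=q^2\frac{\mu-\lambda}{\lambda+\mu},\qquad q^2(1-\lambda)=\theta^2c^2(1+\lambda).
$$
Inserting this in $1/c-c=2(1-c_+c_-)/\ell$, we find
\begin{equation}\label{eq:theta}
(1-\theta)(1+\lambda)=h(1-\mu).
\end{equation}
Consequently $\theta\leq1$, $2A\leq1+\lambda$ and $h\leq j\leq(1+c^2)h$.

\begin{Lemma}\label{lem:adm}
The following speeds are admissible:
\begin{enumerate}
\item[(i)] $m_\pm=\cos\alpha_\pm$;
\item[(ii)] $m_\pm=\cos\zeta_\pm$;
\item[(iii)] $(m_+,m_-)=(0,1)$, provided that $c_-\leq0$ and $q\leq c$;
\item[(iv)] any speeds whose ratio $m_+/m_-$ lies between two admissible ratios.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Here $\cT=-2j\hat m^2/c$. Let $\tan\omega=q\tan\gamma$, and let $\cW$ consist of the two vectors with components $m_\pm(\cos\omega,\mp\sin\omega)$ and $m_\pm(\pm\sin\omega,\cos\omega)$. Then $E=4j^2\hat m^2\cos^2\omega$ and
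$$
G=\frac{2\hat m^2}c-2c(\bar m^2-\hat m^2)\sin^2\omega\geq\frac{2\hat m^2}c(1-q^2\cos^2\omega)\geq\frac{2j\hat m^2}c .
$$
As $\ell\geq2c$, we get $E/\ell\leq jG$.

(ii) Here
\begin{equation}\label{eq:LS}
\cD=\theta c(1+\lambda)\mu,\qquad4\bar m^2=(1+\lambda)(1+\mu),\qquad4\hat m^2=(1-\lambda)(1-\mu).
\end{equation}
By \eqref{eq:theta}, $\cT=-\frac{ch}2(1-\mu)(1+\mu+\theta(1-\mu))\leq0$. Let $\cW$ consist of $m_\pm\xi_\pm$ and $m_\pm(\cos\zeta_\pm,-\sin\zeta_\pm)$. Then
$$
E=j^2(1-\mu^2),\qquad G=\tfrac c2(1+2\lambda\mu+\mu^2)-\cD=\tfrac c2(1-\mu)(1-\mu+2h\mu).
$$
Since $j+X\geq j(1+c^2)/c^2$, it suffices that $j(1+\mu)\leq(1+c^2)(1-\mu+2h\mu)$. This holds because the right-hand side is at least $1-\mu+2j\mu$ if $\mu\geq0$, and at least $1+\mu$ if $\mu<0$.

(iii) Here $\cT=c_--c/2+q^2/(2c)\leq0$, $E=1+q^2c_-^2\leq1-c_+c_-$ and $G\geq c/2$. Thus $E/\ell\leq(1-c^2)/(2c)\leq j/(2c)\leq XG$.

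(iv) The pair $(m_+^2,m_-^2)$ is a nonnegative combination of the two given pairs of squares. Take for $\cW$ the union of the correspondingly rescaled families. Then $\cB$ is additive. The quantity $\cT$ is linear in $m_\pm^2$ apart from a negative multiple of $m_+m_-$, so it is subadditive by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The choice of $V$}
\begin{Lemma}\label{lem:V}
If $\gamma>0$, there is a vector $V$ with admissible speeds $m_+<m_-$ for which \eqref{eq:I} or \eqref{eq:II} holds.
\end{Lemma}
\begin{proof}
Let $\Pi=\sin\alpha_+\sin\alpha_-$. Note that $\lambda<-1/2$ implies $\mu>1/2$ and $\Pi>0$, while $\mu<0$ implies $c_-<0$. We distinguish five cases. In the first three we take $m_\pm=\cos\zeta_\pm$. Then $|a_\pm|=m_\pm^2$ and
\begin{equation}\label{eq:a2c}
\sum_\pm c_\pm a_\pm^2=\tfrac12\theta c(1+\lambda)(\mu-\lambda+2\lambda\mu^2).
\end{equation}

\emph{Case 1: $\mu\geq0$ and $\lambda\geq-1/2$.} Take $V_\pm=m_\pm\xi_\pm$. Then $4\hat b^2=\lambda^2(1-\mu^2)$ and $2\bar a=1+\lambda\mu$. From \eqref{eq:theta}--\eqref{eq:a2c} and $2A\leq1+\lambda$ we obtain
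$$
-A\cX\geq\tfrac c2(1-\mu)\bigl(1-\lambda^2\mu+h(1+\lambda)\mu\bigr)\geq0,\qquad \cQ(a)=-\tfrac c2(1-\mu)Y,
$$
where $Y=1+\lambda+\lambda^2+\lambda\mu(2+\lambda)+h(\mu-\lambda+2\lambda\mu^2)$. Thus \eqref{eq:I} follows from
\begin{equation}\label{eq:case1}
j\lambda^2(1+\mu)\leq1-\lambda^2\mu+h(1+\lambda)\mu+c^2Y .
\end{equation}
If $\lambda\leq0$, then $Y\geq(1+\lambda)(1+2\lambda)\geq0$ and $\lambda^2(1+2\mu)\leq1$, which gives \eqref{eq:case1}. If $\lambda\geq0$, then $Y\geq1+\lambda\mu\geq(1+\lambda)\mu$. As $h+c^2\geq j$, the right-hand side of \eqref{eq:case1} is then at least $1-\mu+j\mu+j\lambda\mu\geq j(1+\lambda\mu)$, which suffices.

\emph{Case 2: $\mu<0$ and $c\leq q$.} Take $V_\pm=\mp m_\pm\xi_\pm$. Then $2\hat b=-\cD/q$ and $\cX\leq\cD<0$. Since $\lambda>|\mu|$, \eqref{eq:a2c} gives $\cQ(a)\leq0$. Moreover $|\cD|/\ell=|\mu|(\lambda-|\mu|)/2\leq1/8$ and $A\geq1/2$. Hence
$$
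\cP\leq\frac{j^2|\cD|}{8q^2}\leq\frac{jA|\cX|}{c^2},
$$
which is \eqref{eq:I}.

In the next two cases we prove that $\bar a\geq\sqrt A\,\bar m$ and $\cP+\cT\leq0$. The first inequality gives $\cX\leq\cT\leq0$. Since $k\geq1$, the second then gives \eqref{eq:II}.

\emph{Case 3: $\lambda<-1/2$ and $j\Pi\leq q^2$.} Take $V_\pm=m_\pm\xi_\pm$. Then $\bar a\geq(1+\lambda)/2\geq\sqrt A\,\bar m$. Put $y_\pm=m_\pm^*$. We have $y_\pm^2=q^2+jm_\pm^2$, and therefore
$$
\hat y=j\bar m\hat m/\bar y,\qquad\widehat{a^*}=\hat m(\bar y+j\bar m^2/\bar y),\qquad\hat a=2\bar m\hat m .
$$
By \eqref{eq:PT}, it is enough to show that
\begin{equation}\label{eq:case3}
j\hat b^2/\hat m^2+(\bar y+j\bar m^2/\bar y)^2+j\bar m^2/\bar y^2\leq1+4\bar m^2 .
\end{equation}
Since $j\bar m^2\leq\bar y^2\leq q^2+j(\bar m^2+\hat m^2)$, the second term is at most $q^2+j(4\bar m^2+\hat m^2)$. Since $\sin\alpha_\pm=q\sin\zeta_\pm/y_\pm$, the assumption $j\Pi\leq q^2$ gives
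$$
\bar y^2\geq y_+y_-\geq j\sin\zeta_+\sin\zeta_-=j(\mu-\lambda)/2\geq j/2 .
$$
So the third term is at most $2\bar m^2$. Finally,
$$
\frac{\hat b^2}{\hat m^2}+\hat m^2+2\bar m^2=\frac{\lambda^2(1+\mu)}{1-\lambda}+\frac{(1-\lambda)(1-\mu)}4+\frac{(1+\lambda)(1+\mu)}2\leq1,
$$
because the expression is affine in $\mu$ and the bound holds at $\mu=\pm1$. These three estimates prove \eqref{eq:case3}.

\emph{Case 4: $\lambda<-1/2$ and $j\Pi>q^2$.} Note that $j\geq1/2$ and $q^2\leq\Pi$. Put $y_\pm=q/c_\pm$ and $R_\pm=(1+y_\pm^2)^{1/2}$. Take
$$
b_\pm=\cos\alpha_\pm,\qquad a_\pm=b_\pm y_\pm,\qquad m_\pm=b_\pm R_\pm .
$$
We have $R_+<R_-$ and $qm_\pm/\cos\zeta_\pm=j\sin\alpha_\pm+q^2/\sin\alpha_\pm$. As $j\Pi>q^2$, the ratio $m_+/m_-$ lies between those in (ii) and (i) of Lemma \ref{lem:adm}. The speeds are thus admissible.

Write $s=\sin^2\alpha$, $r=\cos^2\alpha$ and $g=\cos^2\gamma$. Then $\Pi=g-r$, $\chi=(g-s)/r$ and $\max(s,r)<g<1$. A direct computation gives
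$$
\bar y^2=\frac{q^2sr}{\Pi^2},\qquad\hat y^2=\frac{q^2g(1-g)}{\Pi^2}=\frac{\hat b^2\bar y^2g}{s^2r},\qquad\hat R=\frac{\bar y\hat y}{\bar R},
$$
$$
\hat a=\hat b\bar y\Bigl(1+\frac gs\Bigr),\qquad\hat m=\hat b\Bigl(\bar R+\frac{\bar y^2g}{s\bar R}\Bigr),\qquad 1+\bar y^2\leq\bar R^2\leq1+\bar y^2+\hat y^2 .
$$
Since $q^2\leq s$ and $1-g=s-\Pi$, we have $1+\hat y^2\leq s^2/\Pi^2=\bar y^2c^2/q^2$. Hence $A\bar R^2\leq\bar y^2$. Also $\hat b\hat y\geq\hat b\hat R\geq0$. It follows that $\bar a=\bar b\bar y+\hat b\hat y\geq\sqrt A\,\bar m$.

Next we insert the formulas above in \eqref{eq:PT}. Using $\bar R^2\geq1+\bar y^2$ and $\chi j-1\leq-q^2$, we get
\begin{equation}\label{eq:case4}
\frac c2(\cP+\cT)\leq\frac{\hat b^2\bar y^2}{s^2r}\Bigl(jB+(\chi-jrg)\frac{g\bar y^2}{\bar R^2}\Bigr),\qquad B=\chi g-s\Pi^2-r(g^2+4sg+2s^2).
\end{equation}
The function $B$ is a convex quadratic in $g$. It equals $-sr(3+s)$ at $g=1$ and $-s(1+2r^2+sr)$ at $g=r$, and it is at most $-7s^2r$ at $g=s$. Hence $B\leq-2sr$ on $[\max(s,r),1]$. Furthermore,
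$$
\chi-rg\leq s\chi=\Pi+\frac{(1-g)(r-s)}r\leq\Pi+sr,
$$
since $1-g\leq s$ and $r-s\leq r^2$. Thus $\chi-jrg\leq2\Pi+sr$. Finally, $\bar y^2\leq jsr/\Pi$ gives
$$
\frac{\bar y^2}{\bar R^2}\leq\frac{jsr}{\Pi+jsr}\leq\frac{2jsr}{2\Pi+sr}.
$$
So the right-hand side of \eqref{eq:case4} is nonpositive.

\emph{Case 5: $\mu<0$ and $c>q$.} Put $\sigma=-c_-/c>0$ and $w=c/c_+$. Since $\ell\geq2c$, we have $w\leq1/(2+\sigma)$. Take
$$
V_+=w(1,q/c_+),\qquad V_-=(1,q/c_-).
$$
As $2\alpha<\alpha_+<\pi/2$, we have $c\leq\sin\alpha_+$, and so $m_+/m_-\leq w\leq\cos\alpha_+/\cos\alpha_-$. The speeds are admissible by (i), (iii) and (iv) of Lemma \ref{lem:adm}. We compute
$$
\sum_\pm c_\pm a_\pm^2=\frac{q^2}c\Bigl(w^3-\frac1\sigma\Bigr)<0,\qquad\cD=c(w-\sigma)+\frac{q^2}c\Bigl(w^3-\frac1\sigma\Bigr).
$$
By Lemma \ref{lem:k} and the inequality $w(1-w)^2\leq4/27$,
$$
\cP\leq\frac{jw(1-w)^2}{c(1-w\sigma)}\leq kc\,\frac{2+\sigma}4 .
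$$
For \eqref{eq:II}, it remains to see that $-\cX/c$ and $-\cT/c$ are at least $(2+\sigma)/4$. Using $1/A\geq c^2/q^2$, $w\leq1/2$ and $x^2/2\geq\frac34x-\frac9{32}$, we get
$$
-\frac\cX c\geq\sigma-w+\frac12\Bigl(\frac1\sigma-w^2\Bigr)^2\geq\frac\sigma4+\frac34\Bigl(\sigma+\frac1\sigma\Bigr)-\frac{31}{32}\geq\frac{2+\sigma}4 .
$$
Using $m_-\geq1$ and $m_+\geq w$, we get
$$
-\frac\cT c\geq-\frac\cD c+\frac12\Bigl(1-\frac{q^2}{c^2}\Bigr)+w\geq\sigma+\frac12+\frac{q^2}{c^2}\Bigl(\frac1\sigma-\frac58\Bigr).
$$
This is at least $\sigma+1/2$ if $\sigma\leq8/5$, and at least $\sigma-1/8$ otherwise. Both bounds suffice.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $0<\psi<\pi/2$. If $\gamma>0$, then \eqref{eq:split} and Lemma \ref{lem:V} give $\cL\Phi<0$. If $\gamma=0$, take $V_\pm=m_\pm\xi_\pm$ with the speeds and the family in Lemma \ref{lem:adm} (ii). Then $\cP=\cX=\cT=\cB=0$.

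Let $\psi=0$, so that $\rho_+>\rho_-$. Take $m_\pm=1/\rho_\pm$, the vector $\sqrt{p-1}\,(m_+\partial_t,-m_-\partial_t)$, and the $n-1$ vectors $(m_+e,m_-e)$ with $e$ in an orthonormal basis tangent to the sphere. With $d$ the spherical distance, $\Phi^2=(\rho_+-\rho_-)^2+\rho_+\rho_-d^2+O(d^4)$. This gives
$$
\cL\Phi=-(m_--m_+)(p-n)(1+1/\beta)<0 .
$$

Let $\psi=\pi/2$. Now $q=0$, $(n-1)(1+X)=\kappa+1$, and \eqref{eq:hess} holds for every great circle through the two directions. Take $m_\pm=\cos\alpha_\pm$, the vector $(m_+\partial_t,m_-\partial_t)$, its multiple by $\sqrt{p-2}$, and the $n-1$ vectors $(m_+e,m_-e)$. Then
$$
\cL\Phi=(p-1)\frac{4\hat m^2}\ell+(\kappa+1)\cQ(m)\leq-\frac{p-n}\beta\,\frac{2\hat m^2}c,
$$
which is negative if $\gamma>0$. This family is a coupling if $c_-\neq0$. If $c_-=0$, then $m_-=1$ and $\nabla_-\Phi=0$. This is the only situation in which a gradient vanishes. After choosing the great circle, we may assume that $\xi_-=(b,a)$ with $b\geq0$. We replace the second vector by $\sqrt{p-2}\,(m_+\partial_t,\xi_-)$. This changes $\cL\Phi/(p-2)$ by
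$$
\frac{(1-b)(2m_+-1-b)}\ell-\frac c2(1+X)a^2\leq\frac{a^2}{2c}(1-Xc^2)\leq0,
$$
where we used \eqref{eq:q} with $j=1$.

As $z$ tends to a pair with $t_+=t_-$, the numbers $\gamma$, $\hat\zeta$ and $\omega$ tend to $0$. Cases 2 and 5 then do not occur, and all the ratios $m_+/m_-$ that are used tend to $1$. This gives (a). If $\psi>0$ is small, then $c\leq q$, so only Cases 1 and 2 occur. The coupling then contains the vector with components $m_\pm\xi_\pm$, and $|\nabla_-\Phi|\geq q\rho_-$. This gives (b), which is clear if $\psi=0$.
\end{proof}

\section{The maximum principle and its equality cases}\label{sec:max}
We extend $u$ and $\Phi$ continuously to the point $x=\infty$, so that $\Phi(x,\infty)=|x|^{-\beta}$.

\begin{prop}\label{prop:max}
Let $u$ be bounded and $p$-harmonic in $\R^n\setminus\overline B_1$, and let $R>1$ and $K>0$. If $|u(x)-u(y)|\leq K\Phi(x,y)$ for $|x|=R\leq|y|$, then the same holds for all $|x|,|y|\geq R$.
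\end{prop}

We first deal with the point at infinity, by a ratio argument of the kind used in \cite{KV,BGV}.

\begin{Lemma}\label{lem:infty}
Let $u$ and $K$ be as above, $x_0\neq0$ and $0<\eta\leq1$. Then $u+K\Phi(x_0,\cdot)^\eta$ does not have a local minimum at $\infty$.
\end{Lemma}
\begin{proof}
Suppose that it does, and assume $u_\infty=0$. Expanding $\Phi$, we find $c_0>0$ with
$$
u(y)\geq c_0|y|^{-\beta}\bigl(\cos2\alpha(\psi)+o(1)\bigr),\qquad2\psi=\angle(x_0,y).
$$
On the half-space $H=\{y\cdot x_0\geq0\}$ we have $2\alpha(\psi)\leq2\beta\psi\leq\beta\pi/2<\pi/2$. Hence, for large $|y|$, we have $u\geq c_1|y|^{-\beta}$ in $H$ with $c_1>0$, and $u\geq-C|y|^{-\beta}$ everywhere. Since $u$ vanishes somewhere on each large sphere, Harnack's inequality gives $|u|\leq C|y|^{-\beta}$.

Let $U=U_{x_0}$, and let $b(r)$ be the minimum of $u/U$ on $H\cap\partial B_r$. For large $r$ it is positive and bounded, and it is nondecreasing by Proposition \ref{prop:comp}. Let $b$ be its limit. Along a sequence $r\to\infty$, the functions $r^\beta u(r\,\cdot)$ converge to a $p$-harmonic function $v$. In $H$ we have $v\geq bU$ and $v\geq c_1|y|^{-\beta}$, and $v=bU$ at some point of $H\cap\partial B_1$. This point must be interior to $H$. Since $\nabla U\neq0$, the difference $v-bU$ solves a linear uniformly elliptic equation near each interior contact point. By the strong maximum principle, $v=bU$ in $H$. This is impossible on $\partial H$.
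\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $\Omega=\{|x|\geq R\}\cup\{\infty\}$, $0<\eta<1$ and $K_\eta=K\max_{\Omega\times\Omega}\Phi^{1-\eta}$. Suppose that $|u(x)-u(y)|-K_\eta\Phi^\eta$ has a positive maximum on $\Omega\times\Omega$. By the hypothesis and Lemma \ref{lem:infty}, it is attained at distinct finite interior points $z_\pm$. Changing the sign of $u$ if necessary, we may assume that $u(z_+)>u(z_-)$. Then $\pm\nabla u(z_\pm)$ is a positive multiple of $\nabla_\pm\Phi$.

If both gradients are nonzero, then $u$ is smooth near $z_\pm$. For the coupling of Proposition \ref{prop:barrier}, \eqref{eq:cyl} gives $\cL(u(z_+)-u(z_-))=0$. The second derivative test yields $\cL(\Phi^\eta)\geq0$, that is,
\begin{equation}\label{eq:test}
\cL\Phi\geq\frac{1-\eta}\Phi\sum_V(d\Phi(V))^2 .
\end{equation}
If $t_+>t_-$, the left-hand side is negative. If $t_+=t_-$, it is nonpositive, and the right-hand side is positive by (a). In both cases we have a contradiction.

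If $\nabla_-\Phi=0$, then $t_+>t_-$. We replace the Hessians of $u$ by the matrices from the theorem on sums \cite[Theorem 3.2]{CIL}. We take for $\xi_-$ the unit vector given by the viscosity form of \eqref{eq:cyl}. This gives \eqref{eq:test} up to an arbitrarily small error. It is again a contradiction, since our negative upper bound for $\cL\Phi$ does not depend on $\xi_-$.

Thus $|u(x)-u(y)|\leq K_\eta\Phi^\eta$, and we let $\eta\to1$.
\end{proof}

Note that $\Phi(x,y)/\operatorname{dist}_M(x,y)\to\rho(x_0)$ as $x,y\to x_0$.

\begin{prop}\label{prop:rigid}
Let $v$ be $p$-harmonic in $\R^n\setminus\{0\}$, with $v(\infty)=0$ and $|v(x)-v(y)|\leq\Phi(x,y)$ for all $x,y$. Then either $v=U_e$ for a unit vector $e$, or
$$
|v(x)-v(y)|<\Phi(x,y)\ \text{ for }x\neq y,\qquad|v|<\rho,\qquad|\nabla v|<\rho .
$$
\end{prop}
\begin{proof}
Lemma \ref{lem:infty} with $\eta=1$ gives $|v|<\rho$. Let $Z(x,y)=\Phi(x,y)-v(x)+v(y)\geq0$, and let $\cL$ be given at each pair by Proposition \ref{prop:barrier}. Consider pairs near a point $(x_0,y_0)$ with $\nabla v(x_0)\neq0$ and $\nabla v(y_0)\neq0$. Up to sign, the directions of $\nabla v$ at the two points differ from $\xi_\pm$ by $O(|\nabla Z|)$. Hence \eqref{eq:cyl} gives, off the diagonal,
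\begin{equation}\label{eq:LZ}
\cL Z\leq\cL\Phi+C|\nabla Z|\leq C|\nabla Z| .
\end{equation}

\emph{Step 1: Contact off the diagonal.} Suppose that $F=\{Z=0,\ x\neq y\}$ is nonempty. The proof of \eqref{eq:test}, with $\eta=1$, shows that $|x|=|y|$ on $F$. At a point of $F$, let $e=(x-y)/|x-y|$. The condition $\nabla Z=0$ then says that $\nabla v=\nabla U_e$ at $x$ and at $y$. In particular, \eqref{eq:LZ} holds near $F$.

Let a coordinate ball $\{|z-z_1|<r\}$ be disjoint from $F$ and touch it at a single point $z_0$. We claim that its normal at $z_0$ annihilates every vector with $V_+=V_-$. Otherwise, by (a), the function $h=e^{-\Lambda|z-z_1|^2}-e^{-\Lambda r^2}$ satisfies $\cL h>C|\nabla h|$ in a small neighbourhood of $z_0$, for large $\Lambda$. For small $\e>0$, $Z-\e h$ is positive on the boundary of this neighbourhood and vanishes at $z_0$. It therefore has an interior minimum, contrary to \eqref{eq:LZ}.

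Let $\sigma_e$ denote the reflection in $e^\perp$, and fix $W\in\R^n$. We have shown that the smooth vector field $(W,\sigma_{x-y}W)$, written in Euclidean coordinates, is orthogonal to all exterior normals of the relatively closed set $F$. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, its integral curves that meet $F$ stay in $F$. Thus $\{x:\ x\cdot e>0,\ (x,\sigma_ex)\in F\}$ is open, closed and nonempty in the half-space. Hence $\nabla v=\nabla U_e$ off $e^\perp$, and $v=U_e$.

\emph{Step 2: Contact on the diagonal.} Suppose that $F$ is empty but $|\nabla v(x_0)|=\rho(x_0)$. Let $g=|x-x_0|^2+|y-x_0|^2$, and consider
$$
h=\Phi^{3/2}+(\delta-g)\Phi\qquad\text{on }\{g\leq2\delta\}.
$$
On the boundary of this set, $h\leq0$ where $\Phi\leq\delta^2$, and $Z$ has a positive lower bound elsewhere. So $Z-\e h\geq0$ on the boundary for small $\e$. A negative minimum of $Z-\e h$ would be interior and off the diagonal. There $|\nabla Z|\leq C\e$, and \eqref{eq:LZ} and (b) give
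$$
0\leq\cL(Z-\e h)\leq\bigl(1-\e(\tfrac32\Phi^{1/2}+\delta-g)\bigr)\cL\Phi+\e\bigl(C-C^{-1}\Phi^{-1/2}\bigr),
$$
with $C$ independent of $\delta$ and $\e$. This is impossible for small $\delta$. Hence $Z\geq\e h\geq\e\delta\Phi/2$ near $(x_0,x_0)$, which contradicts $|\nabla v(x_0)|=\rho(x_0)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{teo:1}]
Assume $u_\infty=0$, and define the nonincreasing function
$$
K(R)=\sup\Bigl\{\frac{|u(x)-u(y)|}{\Phi(x,y)}:\ |x|,|y|\geq R,\ x\neq y\Bigr\}.
$$
By Proposition \ref{prop:max}, the supremum may be restricted to $|x|=R$. For $|x|=2\leq|y|$ we have $\Phi(x,y)\geq C^{-1}\min(1,|x-y|)$. The interior gradient estimate therefore gives $K(2)\leq C\osc u$. Letting $y\to\infty$ proves \eqref{eq:decay} for $|x|\geq2$, and it is trivial for $|x|<2$.

Let $K=\lim_{R\to\infty}K(R)$ and $u_R=R^\beta u(R\,\cdot)$. If $K=0$, then \eqref{eq:expansion} holds with $a=0$. Assume $K>0$. By \eqref{eq:decay}, every sequence $R\to\infty$ has a subsequence along which $u_R$ converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$. Call the limit $Kv$. Then $v$ satisfies the hypotheses of Proposition \ref{prop:rigid}. Choose $|x_R|=1\leq|y_R|$ with
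$$
\frac{|u_R(x_R)-u_R(y_R)|}{\Phi(x_R,y_R)}\to K .
$$
We may assume that $x_R\to x$ and $y_R\to y$. If $y$ is finite and different from $x$, then $|v(x)-v(y)|=\Phi(x,y)$. If $y=\infty$, then $|v(x)|=\rho(x)$. If $y=x$, then $|\nabla v(x)|=\rho(x)$ in the metric of $M$. In each case Proposition \ref{prop:rigid} gives $v=U_e$ for a unit vector $e$.

It remains to show that $e$ does not depend on the sequence. We use Alexandrov's reflection argument. Let $b\cdot e>0$. By Lemma \ref{lem:X}, $\varphi'/\cos\psi\geq\varphi/\sin\psi$ has a positive lower bound. Hence $U_e-U_e\circ\sigma_b\geq c_b\,x\cdot b$ on the hemisphere $\{|x|=1,\ x\cdot b\geq0\}$, with $c_b>0$. By the $C^1$ convergence, $u_R\geq u_R\circ\sigma_b$ on this hemisphere for all large $R$ in our sequence. Proposition \ref{prop:comp} then gives
\begin{equation}\label{eq:refl}
u\geq u\circ\sigma_b\qquad\text{in }\{|x|\geq R,\ x\cdot b\geq0\}.
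\end{equation}
If $KU_{e'}$ is another limit, it follows that $b\cdot e'\geq0$ whenever $b\cdot e>0$. Thus $e'=e$, and \eqref{eq:expansion} holds with $a=Ke$. The vector $a$ is unique since $a\mapsto U_a$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The bound follows from \eqref{eq:decay} and the gradient estimate in $B_{|x|/4}(x)$. The expansion follows from the convergence $u_R\to U_a$ in $C^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:2}]
\emph{Step 1: Reduction to a global solution.} Choose $r_i\to0$ such that $r_i^\beta\osc_{\partial B_{r_i}}u$ is bounded. Let $u_i$ minimize the $p$-energy outside $B_{r_i}$ with $u_i=u$ on $\partial B_{r_i}$. By truncation, $\osc u_i\leq\osc_{\partial B_{r_i}}u$. Let $b_i$ be the limit of $u_i$ at infinity. By \eqref{eq:decay}, $|u_i-b_i|\leq C|x|^{-\beta}$ with $C$ independent of $i$. In particular, $\nabla u_i$ is uniformly bounded on $\partial B_{1/2}$.

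Extend $w_i=u-u_i$ by zero to $B_{r_i}$. Morrey's inequality and an integration by parts give
$$
\sup_{B_{1/2}}|w_i|^p\leq C\int_{B_{1/2}\setminus B_{r_i}}\bigl(|\nabla u|^{p-2}\nabla u-|\nabla u_i|^{p-2}\nabla u_i\bigr)\cdot\nabla w_i\,dx\leq C\sup_{\partial B_{1/2}}|w_i| .
$$
Hence $w_i$ and $b_i$ are uniformly bounded. A subsequence of $u_i-b_i$ converges to a $p$-harmonic function $v$ in $\R^n\setminus\{0\}$. It satisfies $|v|\leq C|x|^{-\beta}$, and $u-v$ is bounded in $B_{1/2}\setminus\{0\}$. If $u$ is global and bounded near infinity, then $u_i=u$, so $u-v$ is constant. It remains to prove that $v$ is a dipole.

\emph{Step 2: Axial symmetry.} The function $K(R)$ associated with $v$ is bounded on $(0,\infty)$. Unless $v=0$, we may normalize so that $K(0+)=1$. The argument in the proof of Theorem \ref{teo:1} gives radii $R_i\to0$ and a unit vector $e$ with $R_i^\beta v(R_i\,\cdot)\to U_e$ in $C^1_{\rm loc}$. By \eqref{eq:refl}, $v\geq v\circ\sigma_b$ in $\{x\cdot b>0\}$ whenever $b\cdot e>0$. By continuity this also holds if $b\cdot e=0$. Thus $v$ is symmetric about the axis $\R e$.

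\emph{Step 3: Counting changes of sign.} On the positive axis we have $\nabla v=s\nabla U_e$ with a continuous function $s$, and $s(R_ie)\to1$. Fix a point $P$ of this axis with $s(P)\neq0$. Let $w=v-s(P)U_e-\text{const}$, with $w(P)=0$. Near $P$, the function $w$ is analytic and solves a linear elliptic equation whose principal part at $P$ is $\Delta+(p-2)\partial_e^2$. Either $w$ vanishes near $P$, or its lowest Taylor polynomial is, after stretching the axis, a zonal harmonic of degree at least two.

Suppose that $s\not\equiv1$. We can then choose $P$ so that $s(P)\notin\{0,1\}$ and $s$ is not constant near $P$. The second alternative holds at this point. So in a meridian half-plane there are three consecutive sectors at $P$ in which the sign of $w$ alternates. By Proposition \ref{prop:comp}, each sector can be joined to the semicircle $|x|=R_i$ by a path outside $B_{R_i}$ on which $w$ keeps its sign. The middle path separates the other two. Hence $w$ changes sign at least twice on the semicircle. For large $i$ this contradicts the $C^1$ convergence of $R_i^\beta w(R_i\,\cdot)$ to $(1-s(P))U_e$.

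Therefore $s\equiv1$, and $w$ vanishes on the positive axis. A nonzero zonal harmonic does not vanish on its axis, so $w=0$ near $P$. Since $\nabla U_e\neq0$, the function $v$ is analytic near every point in the closure of the interior of $\{w=0\}$. Thus $w\equiv0$ in $\R^n\setminus\{0\}$. Both $v$ and $U_e$ vanish at infinity, so $v=U_e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck. Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue. \emph{Anal. PDE}, 6:1013--1024, 2013.

\bibitem{Aro} G. Aronsson. Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$. \emph{Manuscripta Math.}, 56:135--158, 1986.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro and L. V\'eron. Boundary singularities of positive solutions of quasilinear Hamilton--Jacobi equations. \emph{Calc. Var. Partial Differential Equations}, 54, 2015. arXiv:1412.4613.

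\bibitem{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19:277--304, 1969.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{FP} M. Fraas and Y. Pinchover. Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential. \emph{Confluentes Math.}, 3:291--323, 2011.

\bibitem{HLL} R. Hynd, S. Larson and E. Lindgren. Decay of extremals of Morrey's inequality. arXiv:2306.03471, 2023.

\bibitem{HS2} R. Hynd and F. Seuffert. Asymptotic flatness of Morrey extremals. \emph{Calc. Var. Partial Differential Equations}, 59:Paper No. 159, 2020.

\bibitem{HS} R. Hynd and F. Seuffert. Extremal functions for Morrey's inequality. \emph{Arch. Ration. Mech. Anal.}, 241:903--945, 2021.

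\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{Jan} U. Janfalk. Representation of a $p$-harmonic function near an isolated singularity in the plane. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 17:181--197, 1992.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi. On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation. \emph{SIAM J. Math. Anal.}, 33:699--717, 2001.

\bibitem{KMP} B. Kawohl, J. J. Manfredi and M. Parviainen. Solutions of nonlinear PDEs in the sense of averages. \emph{J. Math. Pures Appl.}, 97:173--188, 2012.

\bibitem{KV} S. Kichenassamy and L. V\'eron. Singular solutions of the $p$-Laplace equation. \emph{Math. Ann.}, 275:599--615, 1986.

\bibitem{Lew77} J. L. Lewis. Capacitary functions in convex rings. \emph{Arch. Ration. Mech. Anal.}, 66:201--224, 1977.

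\bibitem{Lew83} J. L. Lewis. Regularity of the derivatives of solutions to certain degenerate elliptic equations. \emph{Indiana Univ. Math. J.}, 32:849--858, 1983.

\bibitem{LR} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{LMTW} J. G. Llorente, J. J. Manfredi, W. C. Troy and J.-M. Wu. On $p$-harmonic measures in half-spaces. \emph{Ann. Mat. Pura Appl.}, 198, 2019. arXiv:1807.10367.

\bibitem{Man} J. J. Manfredi. Isolated singularities of $p$-harmonic functions in the plane. \emph{SIAM J. Math. Anal.}, 22:424--439, 1991.

\bibitem{PV} A. Porretta and L. V\'eron. Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds. \emph{J. Eur. Math. Soc.}, 11:1285--1305, 2009.

\bibitem{Ser} J. Serrin. Singularities of solutions of nonlinear equations. In \emph{Proc. Sympos. Appl. Math., Vol. XVII}, pages 68--88. Amer. Math. Soc., 1965.

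\end{thebibliography}

\end{document}
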